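# On the Van de Ven conjecture for covering spaces and Zariski open sets

Claude

*Autonomous unpublished manuscript*

## Introduction

We prove two non-compact forms of the theorem of Friedman and Qin [17] that a surface of general type is not diffeomorphic to a rational surface, and of its consequence, the smooth invariance of the Kodaira dimension $\kappa$.

A *surface* is a connected compact complex manifold of dimension two. If its minimal model is of class VII with $b_2>0$, we assume that this model contains a global spherical shell; a proof that this always holds has been announced in [22]. Let $\mathbb R^4_\infty$ be the smooth manifold obtained by blowing up $\mathbb C^2$ along an infinite closed discrete set.

**Theorem 0.1.** *Let $X$ and $X'$ be surfaces whose universal covers are diffeomorphic. Then $\kappa(X)=\kappa(X')$ in each of the following cases:*

*(i) the universal cover is diffeomorphic to neither $\mathbb R^4$ nor $\mathbb R^4_\infty$;*

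*(ii) the diffeomorphism is quasiconformal for metrics lifted from $X$ and $X'$.*

The diffeomorphism need not preserve orientation or respect the deck groups. Both exceptions in (i) are necessary. An Inoue surface, a torus, $E\times C$ and $C\times C$, with $E$ elliptic and $C$ of genus two, realize the four values of $\kappa$ and are covered by $\mathbb R^4$. Their blowups are covered by $\mathbb R^4_\infty$.

The second form holds in every dimension at least two, and for homeomorphisms. Write $\bar X$ for the complex conjugate of $X$.

**Theorem 0.2.** *Let $X$ be a smooth complex projective variety of dimension $n\ge2$. There is a nonempty Zariski open set $U_0\subset X$ with the following property. If a smooth quasi-projective variety $U'$ is homeomorphic to a nonempty Zariski open subset of $U_0$, then $U'$ is birational to a smooth projective deformation of $X$ or of $\bar X$. If $X$ is defined over $\bar{\mathbb Q}$, then $U'$ is birational to $X$ or to $\bar X$.*

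**Corollary 0.3.** *One can choose $U_0$ so that the following holds. Suppose that a Zariski open subset of a smooth projective variety $X'$ is homeomorphic to a nonempty Zariski open subset of $U_0$. Then $X'$ has the same plurigenera and Kodaira dimension as $X$. If $X$ is of general type, then $X'$ is not rational. If $X$ is rational, then so is $X'$.*

Conjugation must be allowed in Theorem 0.2. So must deformation, since varying the transcendental coefficients in the equations of an open set gives a topologically trivial family.

The theorem of [17] concluded a line of work by Yau, Donaldson, Friedman–Morgan, Kotschick, Okonek–Van de Ven, Qin and Pidstrigach–Tyurin. With Seiberg–Witten theory, Friedman–Morgan [16] and Brussee [9] went on to prove that the plurigenera of Kähler surfaces are oriented diffeomorphism invariants. These results concern a diffeomorphism of the compact surfaces themselves. In that form they fail for homeomorphisms, by Barlow's example [3], and for diffeomorphisms of threefolds, by Răsdeaconu [25].

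The closest relatives of Theorem 0.2 lie in anabelian geometry. Bogomolov–Tschinkel [7] and Cadoret–Pirutka [10] recover a function field from its Milnor $K$-theory. Topaz [29] recovers it from the limit of the cohomology rings of all its open models, together with the mixed Hodge structure on $H^1$. The idea of reading addition from multiplication and algebraic dependence comes from these works. Schmidt–Stix [26] construct anabelian open sets over finitely generated fields. Here we are given a single open set, with no Hodge structure and no Galois action. For special varieties there are earlier topological rigidity theorems, such as Catanese's for surfaces isogenous to a product [11].

Section 1 deduces both theorems from intermediate statements. Those concerning universal covers are proved in Section 2. The point is that, for a ruled or elliptic surface outside the exceptional cases, an infinite cover remembers the class of a fibre as the radical of its intersection form.

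Section 3 treats open sets. Pencils show that a homeomorphism carries the classes of many units to classes of units, and cup products then recover the ring operations. This yields a dominant map from $U'$ to a fibre of an arithmetic model of $X$. An Euler characteristic estimate shows that the map has degree one, and Belyi's theorem locates the fibre. The appendix shows that $U_0$ cannot be an arbitrary affine open set.

Theorem 0.1 contains the theorem of [17], but uses it when the fundamental group is finite. Theorem 0.2 uses no gauge theory and does not imply the compact theorem. We do not determine the largest possible $U_0$.

## 1. Intermediate results and outline of the proofs

### 1.1. Generalities on universal covers

Call a surface *fibred* if it is Kähler and has a holomorphic map with connected fibres onto a curve of positive genus which induces an isomorphism on $\pi_1$. A fibre then lifts to the universal cover $\tilde X$. Its class in $H_2(\tilde X;\mathbb Q)$, the *fibre class*, is nonzero because the Kähler form is positive on it.

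**Proposition 1.1.** *Let $X$ be a surface with $\kappa(X)\le1$ and infinite fundamental group $\pi$. Then $X$ is of one of the following types.*

*(a) A finite cover of $X$ is fibred. Either the general fibre is rational and $\kappa=-\infty$, or it is elliptic and $\kappa=1$.*

*(b) $\pi$ has two ends and $\kappa=-\infty$.*

*(c) $\tilde X$ is diffeomorphic to $\mathbb R^4$ or $\mathbb R^4_\infty$, $\chi(\mathcal O_X)=0$, and $\pi$ has an infinite amenable normal subgroup. The group $\pi$ is solvable of exponential growth if $\kappa=-\infty$, virtually nilpotent if $\kappa=0$, and non-amenable if $\kappa=1$.*

*Proof.* We go through the classification [4, 28]. Irrational ruled surfaces are of type (a). Hopf surfaces and surfaces with a global spherical shell are of type (b). Inoue surfaces, tori, bielliptic surfaces and Kodaira surfaces are of type (c). Blowing up preserves each type.

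Now let $X$ be minimal with $\kappa=1$ and base orbifold $O$; see [15, Chapter II]. If the Euler number is positive, then $\pi=\pi_1^{\rm orb}(O)$. Since this group is infinite, $O$ is finitely covered by a curve of positive genus, which gives (a). If the Euler number is zero, then $O$ is hyperbolic. The fibre gives a normal subgroup $\mathbb Z^2$, and a finite cover of $X$ is a torus bundle over a curve of genus at least two. This gives (c). ∎

The next two results are proved in Section 2.

**Theorem 1.2.** *Let $X'$ be fibred, let $X$ be a surface, and let $\psi:\tilde X'\to\tilde X$ be a homeomorphism. Then a finite cover of $X$ is fibred, and $\psi$ sends the fibre class to a nonzero rational multiple of the fibre class.*

**Proposition 1.3.** *Suppose that $X'$ is of type (c) and that there is a quasiconformal diffeomorphism $\tilde X'\to\tilde X$. Then $X$ is not of general type. If $X$ is also of type (c), the two fundamental groups are both virtually nilpotent or are quasi-isometric.*

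### 1.2. Proof of Theorem 0.1

Kodaira dimension is unchanged by finite unramified covers. So if the universal covers are compact, the result is [17, Corollary 0.3]. Assume that they are not, and that $\kappa(X')<\kappa(X)$. Proposition 1.1 applies to $X'$.

Suppose that $X'$ is of type (a). By Theorem 1.2 we may assume that both surfaces are fibred. The image of a smooth fibre of $\tilde X'$ is a smoothly embedded sphere or torus $\Sigma\subset\tilde X$ of self-intersection zero. Only finitely many deck transformations move $\Sigma$ to a set that meets $\Sigma$, and surface groups are residually finite. After passing to a finite cover, $\Sigma$ therefore embeds in $X$. There $[\Sigma]=\lambda[F]$, where $F$ is a fibre and $\lambda\ne0$.

If $\Sigma$ is a sphere we have a contradiction: in a Kähler surface with $\kappa\ge0$, an embedded sphere of nonnegative square is null-homologous [9, 16].

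If $\Sigma$ is a torus, then $\kappa(X')=1$ and $X$ is of general type. From $\chi(\mathcal O_X)\ge1$ and $q(X)\ge1$ we get $p_g(X)>0$. The adjunction inequality [21], applied to the basic class $K_X$, gives $K_X\cdot\Sigma=0$. But $K_X\cdot F>0$, a contradiction.

Suppose that $X'$ is of type (b). Then $\pi_1(X)$ has two ends, so a finite cover of $X$ has $b_1=1$. Hence $X$ is not of general type. The groups in (a) and (c) have one end, so $X$ is of type (b), again a contradiction.

Thus $X'$ is of type (c), which proves (i). In the situation of (ii), $X$ is not of general type by Proposition 1.3. Its universal cover has one end and a negative definite intersection form, so $X$ is of type (c). Growth type and amenability are quasi-isometry invariants, and they determine $\kappa$ in type (c). Proposition 1.3 now gives $\kappa(X)=\kappa(X')$. ∎

### 1.3. Reduction of Theorem 0.2

Let $X$ be as in Theorem 0.2 and put $K=\mathbb C(X)$. We consider nonempty Zariski open sets $U\subset X$ together with homeomorphisms onto smooth quasi-projective varieties $U'$. Let $\theta:H^*(U)\to H^*(U')$ be the induced isomorphism. For a unit $f$ on a smooth variety, let $[f]$ be the integral cohomology class of $(2\pi i)^{-1}d\log f$.

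A statement holds *eventually* if there is a nonempty Zariski open $U_0$ such that it holds for all $U\subset U_0$ and all such homeomorphisms. Finitely many statements that hold eventually do so simultaneously.

**Theorem 1.4.** *There are an eventually defined number $r\in\mathbb Q^*$ and, for each $z\in K$, an eventually defined function $\sigma(z)\in\mathcal O(U')$, such that for each $y,z\in K$ the following hold eventually:*

*(i) $\sigma(1)=1$, $\sigma(yz)=\sigma(y)\sigma(z)$ and $\sigma(z-y)=\sigma(z)-\sigma(y)$.*

*(ii) If $z\neq0$, then $\sigma(z)$ is a unit and $[\sigma(z)]=r\,\theta[z]$. If $z$ is constant, so is $\sigma(z)$.*

A finitely generated ring $R\subset K$ is finitely presented, and each relation is checked by finitely many instances of (i). So eventually there is a ring homomorphism $R\to\mathcal O(U')$ agreeing with $\sigma$ on a given finite set of generators.

**Theorem 1.5.** *For each $\alpha\in\bar{\mathbb Q}$, eventually $\sigma(\alpha)\in\{\alpha,\bar\alpha\}$.*

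For a smooth variety $Y$ of dimension $n$, put $e(Y)=(-1)^n\chi_{\rm top}(Y)$. For $\lambda\in H^1(Y;\mathbb C)$, let $L_\lambda$ be the local system with monodromy $\exp(2\pi i\lambda)$, and set
$$\rho(Y,\lambda)=\operatorname{rank}\big(H^n_c(Y,L_\lambda)\to H^n(Y,L_\lambda)\big).$$
This is a homeomorphism invariant of $(Y,\lambda)$. It cannot increase when $Y$ is replaced by an open subset. On the torus $T=(\mathbb C^*)^N$ with coordinates $t_i$, put $\lambda_a=\sum a_i[t_i]$ for $a\in\mathbb C^N$.

**Proposition 1.6.** *Let $W\subset T$ be a smooth closed irreducible subvariety. Let $h:Y\to W$ be a dominant morphism of finite degree $d$, with $Y$ smooth. For very general $a$,*
$$\rho(W,\lambda_a)=e(W),\qquad \rho(Y,h^*\lambda_a)\ge d\,e(W).$$
*In particular $e(W)\geq0$.*

These three results are proved in Section 3.

*Proof of Theorem 0.2.* Choose an affine open set $V\subset X$ that is closed in a torus $T$. We may assume $e(V)>0$. Indeed, remove $n$ general affine hyperplanes $H_i$. What remains is closed in a larger torus, and its invariant $e$ is $\sum_I e(V\cap\bigcap_{i\in I}H_i)$. Every term is nonnegative, and the zero-dimensional term is positive.

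Spread these data out over a finitely generated ring $A\subset\mathbb C$. We obtain a smooth projective family $\mathcal X\to\operatorname{Spec}A$ with geometrically connected fibres, and an open subscheme $\operatorname{Spec}R\subset\mathcal X$ that is closed in $T_A$. By flatness, $R\subset K$. For $\tau:A\to\mathbb C$, write $V_\tau\subset X_\tau$ for the fibres. After localizing, $A\otimes\mathbb Q$ is smooth and $e(V_\tau)=e(V)$ for all $\tau$. If $X$ is defined over $\bar{\mathbb Q}$, we take $A\subset\bar{\mathbb Q}$.

Let $k$ be the algebraic closure of $\mathbb Q$ in the fraction field of $A$. It lies in $A\otimes\mathbb Q$ by normality, so $k=\mathbb Q(\alpha)$ with $\alpha\in A$. Generate $R$ by $\alpha$, generators of $A$, and the $t_i^{\pm1}$.

Eventually $U\subset V$, and Theorem 1.4 gives a homomorphism $R\to\mathcal O(U')$ restricting to some $\tau:A\to\mathbb C$. This is a morphism
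$$h:U'\to V_\tau\subset T,\qquad h^*[t_i]=r\,\theta[t_i].$$
Some product of $n$ of the classes $[t_i]$ is nonzero on $U$, since logarithmic forms inject into cohomology [13]. Hence $h$ is dominant, say of degree $d$. For very general $a$,
$$e(V)=\rho(V,\lambda_{ra})\ge\rho(U,\lambda_{ra})=\rho(U',h^*\lambda_a)\ge d\,e(V).$$
So $d=1$, and $U'$ is birational to $X_\tau$.

By Theorem 1.5, eventually either $\tau$ or $\bar\tau$ is the identity on $k$. The scheme $\operatorname{Spec}(A\otimes\mathbb Q)$ is geometrically connected over $k$. Therefore $X_\tau$ is a deformation of $X$ or of $\bar X$. If $A\subset\bar{\mathbb Q}$, then $A\subset k$, and $X_\tau$ is $X$ or $\bar X$. ∎

*Proof of Corollary 0.3.* Plurigenera are unchanged by birational maps, by conjugation, and by smooth projective deformations [27]. If $X$ is rational, apply Theorem 0.2 to $\mathbb P^n$ and shrink $U_0$ accordingly. ∎

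## 2. Invariants of the universal cover

### 2.1. The radical of the intersection form

*Proof of Theorem 1.2.* For a surface $X$ with fundamental group $\pi$, put
$$\operatorname{Rad}(\tilde X)=\ker\big(H^2_c(\tilde X;\mathbb Q)\to H^2(\tilde X;\mathbb Q)\big).$$
By Poincaré duality this is the radical of the intersection form on $H_2(\tilde X;\mathbb Q)$. We have $H^2_c(\tilde X;\mathbb Q)=H^2(X;\mathbb Q\pi)$, and there is a standard exact sequence (compare [19])
$$0\to H^2(\pi;\mathbb Q\pi)\to H^2(X;\mathbb Q\pi)\to\operatorname{Hom}_\pi(H_2(\tilde X),\mathbb Q\pi).$$
An equivariant homomorphism to $\mathbb Q\pi$ vanishes exactly when its coefficient at the identity does. Hence $\operatorname{Rad}(\tilde X)\cong H^2(\pi;\mathbb Q\pi)$.

For a surface group this space is one-dimensional. For a fibred surface it is spanned by the fibre class, because a fibre of the universal cover can be moved off any compact set.

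In the situation of the theorem, $H^2(\pi;\mathbb Q\pi)$ is therefore one-dimensional for $\pi=\pi_1(X)$. By Bowditch [8], a finitely presented group with this property has a subgroup of finite index which is the fundamental group of a closed orientable real surface of genus $b\ge1$. Replace $X$ by the corresponding cover. It is Kähler because $b_1=2b$ is even [4].

Up to homotopy, the Albanese map of $X$ factors through $K(\pi,1)$, a real surface. So the square of a Kähler class of the Albanese torus pulls back to zero, and the Albanese image is a curve. It is then smooth of genus $b$, and the fibres are connected [4]. The induced surjection of fundamental groups is an isomorphism, as surface groups are Hopfian. Thus $X$ is fibred.

Finally, $\psi$ identifies the two radicals, and each is spanned by its fibre class. ∎

### 2.2. Quasiconformal diffeomorphisms

*Proof of Proposition 1.3.* Consider the closed $L^2$ two-forms on $\tilde X$, modulo the closure of the differentials of compactly supported one-forms. Give this space the pairing $\int\xi\wedge\eta$. In dimension four, a quasiconformal diffeomorphism changes $L^2$ norms of two-forms by a bounded factor. So it preserves this space, and preserves the pairing up to sign.

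The space is the sum of the self-dual and anti-self-dual $L^2$ harmonic forms. By Atiyah's theorem [2], their von Neumann dimensions are
$$b^\pm_{(2)}=b_1^{(2)}+\tfrac12(\chi_{\rm top}\pm\operatorname{sign}).$$
For $X'$ we have $b_1^{(2)}=0$, since $\pi_1(X')$ has an infinite amenable normal subgroup [12]. Also $\chi_{\rm top}+\operatorname{sign}=4\chi(\mathcal O)=0$. So the pairing is semidefinite.

For a surface of general type, $\chi_{\rm top}+\operatorname{sign}=4\chi(\mathcal O)>0$, and $\chi_{\rm top}-\operatorname{sign}>0$ by the Bogomolov–Miyaoka–Yau inequality. So the pairing is indefinite. This proves the first assertion.

The second is an instance of a principle of Gromov and Pansu (see [23]), and we recall the argument. For a compact set $Z\subset\tilde X$, let $\operatorname{cap}Z$ be the infimum of $\mathcal E=\int|du|^4$ over compactly supported $u$ with $0\le u\le1$ and $u|_Z=1$. A quasiconformal map changes capacities by a bounded factor.

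The groups in (c) are either virtually nilpotent with growth of degree at most four, or have growth of degree at least five. In the first case logarithmic cutoff functions show that all capacities vanish. We claim that in the second case a bound on the capacity of a connected compact set $Z$ bounds its diameter.

We may assume $\operatorname{diam}Z\ge2$. Fix a compact fundamental domain $\Phi$ and a bounded smooth domain $\Omega$ containing its $1$-neighbourhood. Let $u_\gamma$ be the mean of $u$ over $\gamma\Omega$. The Poincaré inequality and the Sobolev inequality $\|v\|_{20}\le C\|\nabla v\|_4$ on the group [30] give
$$\sum_\gamma u_\gamma^{20}\le C\mathcal E^5.$$
So at most $C\mathcal E^5$ of the $u_\gamma$ exceed $1/2$.

If $Z$ meets $\gamma\Phi$ and $u_\gamma\le1/2$, then within $\gamma\Omega$ we have $u=1$ on a continuum of definite diameter, and $u\le3/4$ on a set of definite measure. Loewner's estimate gives $\int_{\gamma\Omega}|du|^4\ge c>0$. Thus $Z$ meets at most $C(\mathcal E^5+\mathcal E)$ translates of $\Phi$, which proves the claim.

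It follows that the two groups fall in the same case. In the second case, unit balls have uniformly bounded capacity, so the diffeomorphism and its inverse take them to sets of bounded diameter. The diffeomorphism is then a quasi-isometry. ∎

## 3. Recovering functions from a homeomorphism

### 3.1. Classes of units

We use the following facts about a smooth quasi-projective variety $Y$, due to Deligne [13]. Global logarithmic forms on a normal crossing compactification are closed and inject into cohomology. The mixed Hodge structure on $H^1(Y)$ has types $(1,0)$, $(0,1)$ and $(1,1)$, and $F^1$ is the space of logarithmic one-forms. By exponentiating, an integral class in $F^1$ is $[u]$ for a unit $u$.

A *pencil* is a surjective morphism $Y\to C$ with connected general fibre onto a smooth curve with $\chi_{\rm top}(C)<0$. Arapura [1, Proposition V.1.7] proved that the pullbacks of $H^1(C;\mathbb C^*)$ under pencils are exactly the positive-dimensional irreducible components through $1$ of
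$$\{\xi\in\operatorname{Hom}(\pi_1Y,\mathbb C^*):H^1(\pi_1Y,\mathbb C_\xi)\ne0\}.$$
In particular $\theta$ takes the subspace of $H^1(U)$ defined by a pencil to the subspace of $H^1(U')$ defined by a pencil. The latter is a mixed Hodge substructure.

Call $f,g\in K$ *independent* if $df\wedge dg\ne0$.

**Lemma 3.1.** *For each $f\in K^*$, eventually $\theta[f]$ is the class of a unit on $U'$.*

*Proof.* We may assume that $f$ is nonconstant. Choose $g$ independent of $f$. Shrink $U$ until each of $f$, $g$, $fg$ maps $U$ to $B=\mathbb P^1-\{0,1,\infty\}$. Each of these maps factors through a pencil. Let $P_f,P_g,P_{fg}\subset H^1(U)$ be the corresponding subspaces, and put
$$Q=P_f\cap(P_g+P_{fg}).$$
This is a mixed Hodge substructure containing $[f]$.

Near a general point, $s=\log f$ and $t=\log g$ are part of a coordinate system. By strictness of the Hodge filtration, an element of $F^1Q$ gives an identity
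$$a(s)\,ds=b(t)\,dt+c(s+t)(ds+dt).$$
Then $a(s)=c(s+t)$, so $a$ is constant. Thus $h^{1,0}(Q)+h^{1,1}(Q)=1$. A nonzero real class in $F^1$ cannot have weight one, so $h^{1,1}(Q)=1$ and $\dim Q=1$.

Now $\theta(Q)=\theta P_f\cap(\theta P_g+\theta P_{fg})$ is a one-dimensional mixed Hodge substructure of $H^1(U')$. It must have type $(1,1)$, so it lies in $F^1$. It contains the integral class $\theta[f]$. ∎

When $\theta[f]=[u]$, put $\omega_f=d\log u$. Then $\omega_{fg}=\omega_f+\omega_g$, and the $\omega_f$ satisfy the same $\mathbb C$-linear relations as the $d\log f$. Since $\theta$ preserves cup products,
$$\omega_f\wedge\omega_g=0\iff df\wedge dg=0.\tag{1}$$

### 3.2. The ring operations

Let $f$ be nonconstant. Eventually $\omega_f$ and $\omega_{1-f}$ are defined. They are proportional over $\mathbb C(U')$ by (1), but not over $\mathbb C$. So there is a unique $f'\in\mathbb C(U')$ with
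$$f'\omega_f+(1-f')\,\omega_{1-f}=0,\tag{2}$$
and $f'$ is nonconstant. By symmetry, $(1-f)'=1-f'$.

**Lemma 3.2.** *Let $f$ and $g$ be independent. Eventually $(f/g)'=f'/g'$, and there is an $r\in\mathbb Q^*$ with $d\log f'=r\omega_f$ and $d\log g'=r\omega_g$.*

*Proof.* Put $h=f/g$, $\xi=\omega_f$ and $\eta=\omega_g$. By (1), $\xi$ and $\eta$ are independent over $\mathbb C(U')$. From (2) and $g-f=g(1-h)$ we get
$$\omega_{1-f}=\frac{f'\xi}{f'-1},\qquad\omega_{1-g}=\frac{g'\eta}{g'-1},\qquad\omega_{g-f}=\frac{h'\xi-\eta}{h'-1}.$$
The functions $(1-f)/(1-g)$ and $(g-f)/(1-g)$ differ by $1$. So by (1) the three displayed forms are collinear in the affine plane spanned by $\xi$ and $\eta$. The line through the first two consists of the $p\xi+q\eta$ with $p(1-1/f')+q(1-1/g')=1$. Substituting the third gives
$$h'(1-1/f')-(1-1/g')=h'-1,$$
that is, $h'=f'/g'$. (This is Menelaus's theorem.)

Since $\omega_{1-f}$ is closed, $df'\wedge\xi=0$. Thus $d\log f'=r_f\xi$ for a nonzero rational function $r_f$, and similarly for $g$ and $h$. From $h'=f'/g'$ we get $r_f\xi-r_g\eta=r_h(\xi-\eta)$, so the three functions have a common value $r$. Differentiating gives $dr\wedge\xi=dr\wedge\eta=0$, so $r$ is constant. It is rational because $d\log f'$ and $\xi$ have integer residues, not all zero. ∎

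*Proof of Theorem 1.4.* All equalities below are meant eventually. Fix a nonconstant $t_0\in K$. Put $\sigma(0)=0$, put $\sigma(z)=z'$ for nonconstant $z$, and put $\sigma(z)=(zt_0)'/t_0'$ for $z\in\mathbb C^*$.

Let $r$ be the number attached to $t_0$ by Lemma 3.2. Any two nonconstant functions are both independent of a third. So $d\log\sigma(z)=r\omega_z$ for each nonconstant $z$, and hence for each $z\in K^*$. This form has no poles on $U'$, and it vanishes when $z$ is constant. This proves (ii).

Call a pair $(z,t)$ in $K^*$ *admissible* if $t$ is nonconstant and $z$ is either constant or independent of $t$. For such a pair,
$$(zt)'=\sigma(z)\,t'.\tag{3}$$
For nonconstant $z$ this is Lemma 3.2. For constant $z$, choose $s$ independent of $t$ and of $t_0$. Then $(zt)'/(zs)'=(t/s)'=t'/s'$, and the same holds with $t_0$ in place of $t$. This gives (3).

Given $y,z\in K^*$, choose $t$ with a general differential at a general point. Since $n\ge2$, the pairs $(z,t)$, $(y,zt)$ and $(yz,t)$ are admissible. Then
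$$\sigma(yz)\,t'=(yzt)'=\sigma(y)\sigma(z)\,t',$$
so $\sigma$ is multiplicative.

If $z\neq0$ and $y/z$ is nonconstant, then
$$\sigma(z-y)=\sigma(z)\big(1-\sigma(y/z)\big)=\sigma(z)-\sigma(y).$$
For arbitrary $y\ne z$, choose $w$ outside the $\mathbb C$-span of $y$ and $z$, and apply this case to $z-y=(w-y)-(w-z)$. The remaining cases of (i) are trivial. ∎

### 3.3. The degree estimate

We need two facts about a perverse sheaf $P$ on $T$.

*Generic vanishing* (Gabber–Loeser [18]). For very general $a$, the maps $H^i_c(T,P\otimes L_{\lambda_a})\to H^i(T,P\otimes L_{\lambda_a})$ are isomorphisms, and both groups vanish for $i\ne0$. The group in degree zero then has dimension $\chi(T,P)$.

The reference treats $\ell$-adic sheaves, so we recall the reason over $\mathbb C$. The first assertion reduces to a local system on a smooth stratum, extended by zero. Take a normal crossing compactification of the stratum that maps to $(\mathbb P^1)^N$. After a very general twist, the monodromy around each divisor lying over the complement of $T$ has no eigenvalue $1$, which gives the isomorphism. The vanishing then follows from Artin's theorem.

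*The index formula* (Franecki–Kapranov [14]). If $P$ has characteristic cycle $\sum n_Z[T^*_ZT]$, then $\chi(T,P)=\sum n_Z\,g(Z)$. Here $g(Z)\ge0$ depends only on $Z$, and $g(W)=e(W)$ for smooth closed $W$. The $n_Z$ are nonnegative because $P$ is perverse.

*Proof of Proposition 1.6.* Let $n=\dim W$ and $L=L_{\lambda_a}$. Generic vanishing for $\mathbb C_W[n]$ gives the equality.

Choose an affine open set $W^\circ\subset W$ over which $h$ is finite étale, and let $Y^\circ$ be its preimage. Let $j:W^\circ\to T$ be the inclusion and put $\mathcal F=h_*\mathbb C_{Y^\circ}[n]$. Both $j_!\mathcal F$ and $Rj_*\mathcal F$ are perverse. Let $P$ be the image of the first in the second. The map defining $\rho(Y^\circ,h^*\lambda_a)$ factors as
$$H^0_c(T,j_!\mathcal F\otimes L)\to H^0_c(T,P\otimes L)\to H^0(T,P\otimes L)\to H^0(T,Rj_*\mathcal F\otimes L).$$
Apply generic vanishing to $P$ and to the kernel and cokernel of $j_!\mathcal F\to Rj_*\mathcal F$. The three arrows are then surjective, bijective and injective respectively. Hence
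$$\rho(Y,h^*\lambda_a)\ge\rho(Y^\circ,h^*\lambda_a)=\chi(T,P).$$
As $P$ has generic rank $d$ on $W$, we have $n_W=d$. The index formula gives $\chi(T,P)\ge d\,e(W)$. ∎

### 3.4. Algebraic constants

Belyi's theorem was used to distinguish Galois conjugate surfaces topologically in [5]. To use it here we must control a map on fundamental groups, and not only on homology.

Choose $x\in K$ with irreducible general fibre, for instance a general pencil of hyperplane sections. Identify $\pi=\pi_1(U)$ with $\pi_1(U')$, and put $F_2=\pi_1(B)$. Eventually $x$ and $x'$ are morphisms to $B$. The homomorphism $x_*:\pi\to F_2$ is surjective, and the image of $x'_*$ has finite index.

**Lemma 3.3.** *Eventually $x'_*=\varepsilon\circ x_*$, where $\varepsilon$ is, up to an inner automorphism of $F_2$, the identity or the automorphism induced by complex conjugation.*

*Proof.* Choose $y$ independent of $x$, and let
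$$M=\{(a,b)\in B\times B:a\ne b\}.$$
The group $G=\pi_1(M)$ is the pure mapping class group of the sphere with five punctures, and is torsion free. By the Nielsen–Thurston classification [20], a nontrivial element of $G$ either is a power of a Dehn twist or has virtually abelian centralizer of rank at most two. Dehn twists are the meridians of the ten boundary curves of $M$, and are nonzero in $H_1(G;\mathbb Q)$. Consequently:

$(*)$ An element of $G$ that is zero in $H_1(G;\mathbb Q)$, and whose centralizer spans a subspace of dimension at least three there, is trivial.

Eventually $(x,y)$ and $(x',y')$ are morphisms to $M$. They induce homomorphisms $\varphi,\varphi':\pi\to G$. The classes of $a$, $1-a$, $b$, $1-b$ and $a-b$ span $H^1(M;\mathbb Q)$. So Theorem 1.4 gives $\varphi'=r\varphi$ on rational homology in degree one.

Choose a finite set $S\subset B$ such that $x:U\to B$ is a fibre bundle over $B-S$. Let $\Gamma\subset\pi$ be the image of the fundamental group of a general fibre. It is finitely generated and normal. The kernel of $x_*$ is normally generated by $\Gamma$ and by lifts $\gamma_s$ of small loops around the points $s\in S$. We show that $x'_*$ kills all of these.

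A finitely generated normal subgroup of a free group is trivial or has finite index. The subgroup $x'_*\Gamma$ of $x'_*\pi$ maps to zero in $H_1(F_2;\mathbb Q)$, so it is trivial.

Fix $s\in S$. Take a normal crossing compactification of $x^{-1}(B-S)$ on which $(x,y)$ is a morphism to $\mathbb P^1\times\mathbb P^1$. Some boundary component $D$ dominates the line $a=s$. Its meridian $\mu\in\pi$ is conjugate modulo $\Gamma$ to a positive power of $\gamma_s$, and $\varphi(\mu)=1$.

The element $\mu$ commutes with the image $\Delta\subset\pi$ of the fundamental group of a punctured tubular neighbourhood of a small Zariski open subset of $D$. The group $\varphi(\Delta)$ spans the first homology of $\{s\}\times(B-\{s\})$, a three-dimensional subspace of $H_1(M;\mathbb Q)$. The same is therefore true of $\varphi'(\Delta)$. By $(*)$, $\varphi'(\mu)=1$. Since $F_2$ is torsion free, $x'_*\gamma_s=1$.

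Thus $x'_*=\varepsilon\circ x_*$ for an endomorphism $\varepsilon$ of $F_2$. Its image has finite index and is generated by two elements, so it is all of $F_2$ by Schreier's formula. As $F_2$ is Hopfian, $\varepsilon$ is an automorphism. It acts on $H_1(F_2)$ by $r$, so $r=\pm1$. Complex conjugation acts by $-1$, and the lemma follows from Nielsen's theorem that $\operatorname{Out}(F_2)=GL_2(\mathbb Z)$. ∎

*Proof of Theorem 1.5.* Let $E$ be an elliptic curve over $\bar{\mathbb Q}$ with $j$-invariant $\alpha$. By Belyi's theorem [6] there is a finite map $\beta:E\to\mathbb P^1$, defined over $\bar{\mathbb Q}$ and unramified over $B$. Let $H\subset F_2$ be the corresponding subgroup. Let $\hat U$ and $\hat U'$ be the finite covers of $U$ and $U'$ defined by $x_*^{-1}(H)$. They are homeomorphic smooth quasi-projective varieties.

The function field of $\hat U$ is $\hat K=K\otimes_{\mathbb C(x)}\mathbb C(E)$, and $\hat U$ becomes arbitrarily small as $U$ does. So Theorem 1.4 applies to $\hat K$. By (2), and using the same $t_0$, the resulting map extends $\sigma$.

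Apply it to a finitely generated ring containing $\alpha$, $x$, Weierstrass coordinates of $E$, and the coefficients of $E$ and $\beta$. On the coefficients it induces an embedding $\iota$ of a number field into $\mathbb C$, with $\iota(\alpha)=\sigma(\alpha)$. The images of the coordinates define a nonconstant rational map $\hat U'\dashrightarrow E^\iota$ whose composite with $\beta^\iota$ is $x'$. This map is a morphism, since $\hat U'$ is normal and $\beta^\iota$ is finite.

Hence $x'_*\pi_1(\hat U')=\varepsilon(H)$ lies in a conjugate of the subgroup defining $\beta^\iota$. Both subgroups have index $\deg\beta$, so they are conjugate. By Lemma 3.3, $E^\iota$ is isomorphic to $E$ or to $\bar E$. Comparing $j$-invariants gives $\sigma(\alpha)\in\{\alpha,\bar\alpha\}$. ∎

## Appendix: Affine open sets that are not small enough

**Proposition A.1.** *There are a surface of general type and a rational surface with diffeomorphic nonempty affine Zariski open subsets.*

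The example uses the familiar device of conjugating one factor of a product of curves. The surfaces of general type that appear are double planes of the kind studied by Persson [24].

*Proof.* Let $C$ be the projective Fermat curve $x^m+y^m=1$ with $m\ge4$, and let $C^\circ$ be its affine part with $xy\ne0$. The group $G=\mu_m\times\mu_m$ acts freely on $C^\circ$. Let $U_\pm$ be the quotient of $C^\circ\times C^\circ$ by the action $(g,g^{\pm1})$. Both quotients are smooth and affine. The map $(p,q)\mapsto(p,\bar q)$ induces an orientation-reversing diffeomorphism $U_+\to U_-$.

On $U_+$ we have the functions $s=x_1/x_2$ and $t=y_1/y_2$, and
$$x_2^m=1-y_2^m=\frac{1-t^m}{s^m-t^m}.$$
So $\mathbb C(C\times C)$ has degree at most $m^2=|G|$ over $\mathbb C(s,t)$. Hence $\mathbb C(U_+)=\mathbb C(s,t)$, and $U_+$ is rational.

A nontrivial $g\in G$ has finitely many fixed points on $C$, and acts by the same scalar on the tangent line at each of them. So $(g,g^{-1})$ has isolated fixed points on $C\times C$, with determinant one. The quotient of $C\times C$ by this action therefore has only rational double points. Its canonical divisor pulls back to $K_{C\times C}$ and so is ample. Its minimal resolution is a surface of general type containing $U_-$. ∎
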